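\documentclass[12pt]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Complete intersections on a generic hypersurface]
{Complete intersections on a generic hypersurface: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carlini, Chiantini and Geramita determined which complete
intersections of codimension $r$, with equations of degree less than
$d$, lie on a generic hypersurface of degree $d$ in $\PP^n$ when
$2r\leq n+2$. Their list amounts to the inequality $(n-r)d<2r$. We
give a short elementary proof which treats all cases at once and does
not quote any Lefschetz theorem.
\end{abstract}

\maketitle

\section{Introduction}

A generic cubic surface contains lines and conics, while a generic
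quartic surface contains neither. For threefolds in $\PP^4$ the same
change takes place between degrees five and six. These classical facts
are instances of a theorem of Carlini, Chiantini and Geramita
\cite[Theorem 5.1]{CCG}, which lists the types of the complete
intersections of codimension $r$ on a generic hypersurface of $\PP^n$
in the range $2r\leq n+2$.

Their proof uses Terracini's Lemma to pass to an ideal generated by
$2r$ generic forms. It then treats $2r\leq n$, $2r=n+1$ and $2r=n+2$
separately. The last case is split into four more, and depends on
estimates for Hilbert functions and on the strong Lefschetz theorem of
Stanley \cite{Sta80} and Watanabe \cite{Wat}. (Algebraic proofs of that
theorem can be found in \cite{RRR,PT}.)

The result was later placed in a wider setting in \cite{CGG}, again by
way of Lefschetz properties and the known cases of Fr\"oberg's
conjecture. Its non-existence half was extended to every codimension
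by Ballico, Bik, Oneto and Ventura \cite{BBOV}, through a long series
of numerical estimates.

We keep the tangent space computation of \cite{CCG} and replace the
rest. By adding generators of degree $d+1$, which change nothing in
degree $d$, we arrange that there are always exactly $n+2$ forms. This
removes the division into cases. The problem then becomes one about
polynomials invariant under translation. Existence follows from the
substitution $t\mapsto 1/(1-t)$, and non-existence from the same
substitution together with one product of differences. Only two
textbook facts are assumed. The origins of the ingredients are
discussed in Remark \ref{credit}.

Section \ref{question} fixes the notation and the problem. In Section
\ref{facts} we prove the one lemma we need on monomial complete
intersections, and in Section \ref{equiv} we turn the problem into a
statement about ideals. The theorem is stated and proved in Section
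\ref{theorem}.

\section{Question}\label{question}

Let $S=\CC[x_0,\ldots,x_n]$. As in \cite{CCG}, a $CI(a_1,\ldots,a_r)$
is a subscheme of $\PP^n$ whose ideal is generated by a regular
sequence of forms $F_1,\ldots,F_r$ with $\deg F_i=a_i$. It lies on the
hypersurface $F=0$ exactly when $F=F_1G_1+\cdots+F_rG_r$ for some forms
$G_i$. A property holds for a \emph{generic} element of a vector space
if it holds on a dense Zariski open subset.

We fix positive integers $n,d,r,a_1,\ldots,a_r$ such that
\[
n,d\geq 2,\qquad 2r\leq n+2,\qquad a_i<d\ \text{ for all } i.
\]
In particular $r\leq n$. The problem is the following.

\begin{quote}
(Q): \emph{Is there a $CI(a_1,\ldots,a_r)$ on the hypersurface $F=0$
when $F\in S_d$ is generic?}
\end{quote}

\section{Technical facts}\label{facts}

The two standard facts we use are these; see for instance
\cite[\S III.10 and Exercise II.3.19]{Har} and \cite[\S 3]{Sta78}.

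\begin{itemize}
\item[(A)] A polynomial map $\CC^p\to\CC^q$ has dense image if and
only if its differential is surjective at some point, or equivalently
at a generic point. In that case the image of any dense open set
contains a dense open set.

\item[(B)] In a polynomial ring in $m$ variables, $m$ or fewer generic
forms of given positive degrees are a regular sequence. The Hilbert
function of the quotient by a regular sequence of forms depends only
on their degrees.
\end{itemize}

Let $c_1,\ldots,c_m$ be non-negative integers with sum $\sigma$, and
set
\[
T=\CC[y_1,\ldots,y_m],\quad L=y_1+\cdots+y_m,\quad
B=T/(y_1^{c_1+1},\ldots,y_m^{c_m+1}).
\]
Call a form $P\in\CC[t_1,\ldots,t_m]$ \emph{admissible} if it has
degree at most $c_i$ in $t_i$ for every $i$ and satisfies the identity
\[
P(t_1+z,\ldots,t_m+z)=P(t_1,\ldots,t_m).
\]
Letting $y_i$ act as $\partial/\partial t_i$ identifies the forms $P$
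of degree $k$ with the linear functionals on $T_k$. Such a functional
vanishes on the degree $k$ part of
$(y_1^{c_1+1},\ldots,y_m^{c_m+1},L)$ exactly when these generators
annihilate $P$, that is, when $P$ is admissible. Therefore:

\begin{quote}
$(*)$ \emph{The multiplication $L\colon B_{k-1}\to B_k$ is surjective
if and only if there is no non-zero admissible form of degree $k$.}
\end{quote}

\begin{lem}\label{key}
Let $k$ be a positive integer.
\begin{enumerate}
\item If $\sigma<2k$, then $L\colon B_{k-1}\to B_k$ is surjective.
\item If $\sigma\geq 2k$ and $c_i\leq k$ for all $i$, then
$\dim B_{k-1}<\dim B_k$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $P=\sum_\alpha p_\alpha t^\alpha$ is a non-zero
admissible form of degree $k$. Since $\frac{1}{1-t_i}=\frac{t_i}{1-t_i}+1$,
we have
\[
P\Big(\frac{1}{1-t_1},\ldots,\frac{1}{1-t_m}\Big)=
P\Big(\frac{t_1}{1-t_1},\ldots,\frac{t_m}{1-t_m}\Big).
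\]
Multiplying by $\prod_i(1-t_i)^{c_i}$ gives
\begin{equation}\label{identity}
\sum_\alpha p_\alpha\prod_i(1-t_i)^{c_i-\alpha_i}=
\sum_\alpha p_\alpha t^\alpha\prod_i(1-t_i)^{c_i-\alpha_i}.
\end{equation}
For each monomial $t^\alpha$ of $P$, the exponents $c_i-\alpha_i$ are
non-negative and add up to $\sigma-k$. So the left side is a
polynomial of degree at most $\sigma-k$. The right side is $P$ plus
terms of degree greater than $k$, so it has degree at least $k$. Hence
$2k\leq\sigma$, a contradiction. Now apply $(*)$.

(2) The multiplication
$B_j\times B_{\sigma-j}\to B_\sigma=\CC\,y_1^{c_1}\cdots y_m^{c_m}$ is
a perfect pairing, because complementary monomials form dual bases.
Thus $L\colon B_{k-1}\to B_k$ is the transpose of
$L\colon B_{\sigma-k}\to B_{\sigma-k+1}$. The latter is surjective by
(1), as $\sigma<2(\sigma-k+1)$. So $L\colon B_{k-1}\to B_k$ is
injective, and it remains to see that it is not surjective.

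Let $u_1,\ldots,u_\sigma$ be the list made of $c_1$ copies of $t_1$,
followed by $c_2$ copies of $t_2$, and so on. Put
\begin{equation}\label{product}
P=(u_1-u_{k+1})(u_2-u_{k+2})\cdots(u_k-u_{2k}).
\end{equation}
No variable fills $k+1$ consecutive places of the list, so $P\neq0$.
As $P$ is a product of differences which uses each place at most once,
it is admissible. We conclude by $(*)$.
\end{proof}

\begin{rem}\label{credit}
The statements in Lemma \ref{key} are known. Part (1) is the weak
Lefschetz property of $B$, contained in \cite{Sta80,Wat}, and the
strict growth in (2) goes back at least to Reid, Roberts and Roitman
\cite{RRR}. The devices in the proof also have a history. Statement
$(*)$ is Macaulay duality, as in \cite{EI}. The substitution in
\eqref{identity} is a standard Cremona transformation composed with an
affine map, and Cremona transformations are a familiar tool for ideals
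of powers of linear forms; see \cite{MMN}. Products of differences come
from classical invariant theory, and the pairing in \eqref{product} is
given by the columns of a two-row tableau filled in increasing order,
as in \cite[\S 2.2]{KMRR}. Finally, in Section \ref{theorem} we view
our ring as a linear section of a complete intersection in more
variables, a point of view taken in \cite{CGG}.
\end{rem}

\section{Equivalences}\label{equiv}

From now on $m=n+2$, and we consider the list of $m$ degrees
\[
(e_1,\ldots,e_m)=(a_1,\ldots,a_r,\ d-a_1,\ldots,d-a_r,\
\underbrace{d+1,\ldots,d+1}_{n+2-2r}).
\]
Apart from the entries $d+1$, the next statement is
\cite[Lemma 4.3]{CCG}. We prove it directly.

\begin{lem}\label{translate}
These three conditions are equivalent:
\begin{enumerate}
\item the answer to \textup{(Q)} is yes;
\item $(H_1,\ldots,H_m)_d=S_d$ for some forms $H_i\in S_{e_i}$;
\item $(H_1,\ldots,H_m)_d=S_d$ for generic forms $H_i\in S_{e_i}$.
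\end{enumerate}
\end{lem}

\begin{proof}
Define
\[
\Phi\colon\prod_{i=1}^r S_{a_i}\times\prod_{i=1}^r S_{d-a_i}\to S_d,
\qquad (F_1,\ldots,F_r,G_1,\ldots,G_r)\mapsto\sum_{i=1}^r F_iG_i,
\]
and let $U$ be the set of points at which $F_1,\ldots,F_r$ is a regular
sequence. Condition (1) says that $\Phi(U)$ contains a dense open set.
By (B), $U$ contains a dense open set. So, by (A), condition (1) holds
if and only if the differential of $\Phi$ is surjective at some point,
or equivalently at a generic point.

The differential sends $(F_i',G_i')_i$ to $\sum_i(F_i'G_i+F_iG_i')$,
so its image is $(F_1,\ldots,F_r,G_1,\ldots,G_r)_d$. Further generators
of degree $d+1$ do not change this space.
\end{proof}

\section{The Theorem}\label{theorem}

We now combine the two lemmas to obtain \cite[Theorem 5.1]{CCG}.

\begin{thm}[Carlini--Chiantini--Geramita]\label{main}
Let $n,d\geq2$, $2r\leq n+2$ and $1\leq a_1,\ldots,a_r<d$. A generic
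hypersurface of degree $d$ in $\PP^n$ contains a $CI(a_1,\ldots,a_r)$
if and only if
\begin{equation}\label{criterion}
(n-r)d<2r.
\end{equation}
Thus the answer does not depend on the $a_i$, and it is positive
exactly in these cases:
\begin{itemize}
\item $(n,r)=(2,2)$, for every $d$;
\item $(n,r)=(3,2)$ and $d\leq3$;
\item $(n,r)=(4,3)$ and $d\leq5$;
\item $(n,r)=(6,4)$ or $(8,5)$, and $d\leq3$;
\item $n\in\{5,7\}$ or $n\geq9$, with $2r\in\{n+1,n+2\}$ and $d=2$, so
that every $a_i$ is $1$.
\end{itemize}
\end{thm}

\begin{proof}
We use the notation of Section \ref{facts} with $c_i=e_i-1$, and we
identify $S$ with $T/(L)$. Then $0\leq c_i\leq d$ for all $i$, and
\[
\sigma=r(d-2)+(n+2-2r)d=2d+(n-r)d-2r.
\]
So \eqref{criterion} says that $\sigma<2d$.

\emph{Existence.} If $\sigma<2d$, then $(B/LB)_d=0$ by Lemma
\ref{key}(1). In other words, the images of
$y_1^{e_1},\ldots,y_m^{e_m}$ in $S$ satisfy condition (2) of Lemma
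\ref{translate}.

\emph{Non-existence.} If $\sigma\geq2d$, take generic forms
$H_i\in T_{e_i}$ and let $A=T/(H_1,\ldots,H_m)$. By (B), the rings $A$
and $B$ have the same Hilbert function, so Lemma \ref{key}(2) gives
\[
\dim(A/LA)_d\geq\dim A_d-\dim A_{d-1}=\dim B_d-\dim B_{d-1}>0.
\]
Now $A/LA$ is the quotient of $S$ by the images of the $H_i$, and these
are generic because the linear maps $T_{e_i}\to S_{e_i}$ are
surjective. Hence condition (3) of Lemma \ref{translate} fails.

To obtain the list we solve \eqref{criterion}. It has no solutions with
$n\geq2r$. In the remaining cases $r\geq2$, since $n\geq 2$. For
$n=2r-1$ it reads $(r-1)(d-2)\leq1$, and for $n=2r-2$ it reads
$(r-2)(d-2)\leq3$. The solutions are those stated.
\end{proof}

\begin{rem}
In the proof of Lemma \ref{translate} we may, by Bertini's theorem,
shrink $U$ so that $F_1,\ldots,F_r$ define a smooth scheme. The
complete intersections of Theorem \ref{main} can therefore be chosen
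smooth. For $n=2$ they then consist of $a_1a_2$ distinct points, as
asserted in \cite[Remark 5.3]{CCG}.
\end{rem}

\begin{ex}
Consider curves on threefolds in $\PP^4$, so that $r=3$ and
$\sigma=3d-6$. For $d=5$ the left side of \eqref{identity}, with $k=5$,
has degree at most $4$. So there is no non-zero admissible quintic, and
every type with $a_i<5$ occurs on the generic quintic threefold.

For $d=6$ and type $(1,2,3)$ we have $(c_1,\ldots,c_6)=(0,1,2,4,3,2)$,
and \eqref{product} is the admissible sextic
\[
(t_2-t_4)(t_3-t_5)^2(t_4-t_5)(t_4-t_6)^2.
\]
This is the form which, in the proof above, excludes a $CI(1,2,3)$ from
the generic sextic threefold.
\end{ex}

\end{document}
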